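\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\nph{\varphi}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title[Invariant positive extensions]{Invariant positive extensions without amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We study the positive extension problem for operator-valued kernels that are defined on the intersection graph of a family of subtrees and are covariant under a group $\Gamma$. We show that a covariant positive extension exists, with no assumption on $\Gamma$, if the action is isometric on an arbitrary $\Lambda$-tree, and also if it is conformal on a real tree and the subtrees are open. Thus Krein's extension theorem holds for the balls of every isometric action on a $\Lambda$-tree, and for every group of $C^1$ diffeomorphisms of the line. We deduce Fej\'er--Riesz theorems for these groups and an equivariant version of Arveson's distance formula.
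\end{abstract}

\section{Introduction}\label{s_intro}

A partially defined matrix can have a positive completion only if its fully specified principal submatrices are positive. Grone, Johnson, S\'a and Wolkowicz \cite{gjsw}, following the work of Dym and Gohberg \cite{dg} on band matrices, proved that this condition is sufficient precisely for chordal patterns, and Paulsen, Power and Smith \cite{pps} treated matrices with operator entries. Infinite and continuous patterns were studied, in the language of Schur multipliers, by Levene, Lin and Todorov \cite{llt} in the scalar case and by Lin and Todorov \cite{lt} in the operator-valued case. Completions inside a prescribed C*-algebra are the subject of the recent paper \cite{dr}.

In harmonic analysis the data have symmetries, which the completion is required to share. A positive definite function $f$ on a symmetric subset $S$ of a group $\Gamma$ gives a partially defined kernel $(g,h)\to f(g^{-1}h)$, and a positive definite extension of $f$ is a positive completion that is invariant under left translations. Krein \cite{krein} showed that an extension exists when $S$ is an interval in $\bb{R}$, and Rudin \cite{rudin} that it need not exist when $S$ is a square in $\bb{R}^2$. Bakonyi \cite{bak} generalised Krein's theorem to ordered abelian groups. An account of the problem in terms of operator systems is given in \cite{kltv}.

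The most general positive result that we know is due to Bakonyi and Timotin \cite{bt_am}: an extension exists if the Cayley graph of $S$ is chordal and $\Gamma$ is \emph{amenable}. One takes any completion and averages it over the group. The passage from Schur multipliers to positive definite functions in \cite{llt} also rests on amenability. The extension theorems for free products \cite{boz} and for balls in free groups \cite{mcc, bt_free, bj} do not, but they depend on a simplicial tree, along which the missing entries can be filled in one step at a time.

The finite chordal graphs are the intersection graphs of subtrees of finite trees \cite{gav}. Infinite ones arise also from trees that are not discrete, such as the line in Krein's theorem, and then there is no first step to take. One can complete along a finite partition and pass to a limit, as Waghmare and Panaretos \cite{wp} do for bands, but the group does not preserve the partitions. For a non-amenable group acting on a non-discrete tree, therefore, neither method applies.

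In this paper, we solve the invariant extension problem for two classes of such actions. Suppose that $\Gamma$ acts on a tree and permutes a family of subtrees, and that $\nph$ is a covariant, partially positive, operator-valued kernel on their intersection graph. We prove that $\nph$ has a covariant positive extension if the tree is a $\Lambda$-tree, for any ordered abelian group $\Lambda$, and the action is isometric (Theorem \ref{th_iso}). We obtain the same conclusion if the tree is real, the subtrees are open and the action is conformal (Theorem \ref{th_conf}); on the line, this means an action by $C^1$ diffeomorphisms. The group is arbitrary in both theorems, and its orbits may be dense.

The first result contains the theorems of Krein and Bakonyi, and the extension theorem for balls in free groups, as instances of one statement about length functions. It applies equally to $SL_2$ over any non-Archimedean valued field. The second covers every group of $C^1$ diffeomorphisms of the line, with no continuity assumption on the function to be extended. We do not settle whether amenability can be dropped from the theorem of Bakonyi and Timotin for \emph{every} chordal Cayley graph; in particular, general actions on the line by homeomorphisms are not covered.

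A completion along a partition is a product of projections. Our method is to replace this product by a dissipative evolution along the tree, in which each vertex of the graph is damped at its own rate. The evolution is stable under small \emph{relative} changes of the rates, however many steps it involves, and it forgets the non-invariant completion used to define it. So we need almost invariant rates, in place of an almost invariant measure on the group, and these exist for reasons unrelated to amenability of $\Gamma$. The interchange of projections and strong damping is familiar from quantum Zeno dynamics \cite{fp}, and the polynomial growth used in the isometric case is familiar from the theory of systems of isometries \cite{glp}.

Section \ref{s_prel} reduces the problem to the construction of certain families of contractions, and Section \ref{s_damp} contains the estimates for damping operators. The two main theorems are proved in Sections \ref{s_iso} and \ref{s_conf}. In Section \ref{s_app}, we apply them to positive definite functions, Schur multipliers, sums of squares and nests.

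\medskip

Inner products are written $(\cdot,\cdot)$ and are linear in the first variable. We write $\cl B(K)$ for the bounded operators on a Hilbert space $K$, and $P^{\perp} = I - P$ for a projection $P$. Integrals of monotone families of projections are taken in the strong operator topology.

\section{Preliminaries}\label{s_prel}

In this section we fix the terminology and give a criterion for the existence of invariant extensions.

By a \emph{tree} we mean a $\Lambda$-tree $(\cl T,d)$, where $\Lambda$ is a totally ordered abelian group; the tree is \emph{real} if $\Lambda = \bb{R}$. We use the following elementary facts, for which see \cite[Chapter 2]{chis}. Two points $p,q$ are joined by a unique segment $[p,q]$. The three segments determined by three points have exactly one common point, their \emph{median}. A \emph{subtree} is a non-empty convex subset, and the subtree \emph{spanned} by a set is its convex hull.

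Every finite set lies in a finite median-closed set $O$. Such a set is the vertex set of a finite combinatorial tree, whose \emph{edges} are the segments meeting $O$ exactly in their two endpoints. A subtree spanned by a subset of $O$ contains every edge with which it shares two points. A non-empty intersection of two such subtrees is again spanned by a subset of $O$. The median of three points of the subtree spanned by $O$ is one of the three points or belongs to $O$.

\begin{definition}\label{d_sys}
A \emph{tree system} consists of a tree $\cl T$, a family $(T_v)_{v\in V}$ of subtrees, and a group $\Gamma$ acting on $\cl T$ and on $V$ in such a way that $g[p,q] = [gp,gq]$ and $T_{gv} = gT_v$ for all $g\in\Gamma$, $p,q\in\cl T$ and $v\in V$. Its \emph{graph} is
$$\kappa = \{(u,v)\in V\times V : T_u\cap T_v\neq\emptyset\}.$$
\end{definition}

A \emph{clique} is a set $A\subseteq V$ with $A\times A\subseteq\kappa$. A function $\nph:\kappa\to\cl B(K)$ is \emph{partially positive} if the matrix $(\nph(u,v))_{u,v\in A}$ is positive for every finite clique $A$. A \emph{positive extension} of $\nph$ is a function on $V\times V$ which agrees with $\nph$ on $\kappa$ and all of whose finite principal submatrices are positive. Given a unitary representation $\pi$ of $\Gamma$ on $K$, a function $\nph$ on $\kappa$, or on $V\times V$, is \emph{covariant} if
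$$\nph(gu,gv) = \pi(g)\nph(u,v)\pi(g)^*, \ \ \ g\in\Gamma,$$
and \emph{invariant} if this holds with $\pi$ trivial.

\begin{definition}\label{d_iep}
A tree system has the \emph{invariant extension property} if, for all $K$ and $\pi$, every covariant partially positive function $\nph:\kappa\to\cl B(K)$ has a covariant positive extension.
\end{definition}

It suffices to consider invariant scalar functions, provided that we allow each subtree to be repeated. Indeed, replace $V$ by $V\times K$, and set $T_{(v,\zeta)} = T_v$, $g(v,\zeta) = (gv,\pi(g)\zeta)$ and
$$\tilde\nph((u,\zeta'),(v,\zeta)) = (\nph(u,v)\zeta,\zeta').$$
An invariant positive extension of $\tilde\nph$ is the Gram kernel of vectors $\xi_{(v,\zeta)}$ in some Hilbert space. For fixed $v$, the inner products of these vectors are given by $\nph(v,v)$, so $L_v:\zeta\to\xi_{(v,\zeta)}$ is a bounded linear map. The kernel $(u,v)\to L_u^*L_v$ is a covariant positive extension of $\nph$.

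\medskip

Until the end of Section \ref{s_conf}, we fix an invariant partially positive function $\nph:\kappa\to\bb{C}$. A \emph{model} of $\nph$ is a total family $(\xi_v)_{v\in V}$ in a Hilbert space $H$ such that
$$(\xi_v,\xi_u) = \nph(u,v), \ \ \ (u,v)\in\kappa.$$
Models exist. Any finite subfamily of $(T_v)$ has the same intersection graph as its trace on a suitable finite median-closed set, so this graph is chordal \cite{gav}. The corresponding part of $\nph$ has a positive completion \cite{gjsw}, and by compactness $\nph$ has a positive extension. We fix a model $(\xi_v)$. Note that $(\xi_{gv})_{v\in V}$ is then also a model, for every $g\in\Gamma$.

For $A\subseteq V$, let $P(A)$ be the projection onto the closed span of $\{\xi_v : v\in A\}$. Objects associated with a second model $(\xi'_v)$ are marked with a prime. If $A$ is a clique, there is a partial isometry $W(A)$, with initial projection $P(A)$ and final projection $P'(A)$, that maps $\xi_v$ to $\xi'_v$ for $v\in A$. We have
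\begin{equation}\label{eq_W}
W(B) = W(A)P(B) = P'(B)W(A), \ \ \ B\subseteq A.
\end{equation}

A \emph{Markov family} on a median-closed set $O\subseteq\cl T$ is a family of contractions $U(q,p)$ on $H$, indexed by $p,q\in O$, such that $U(p,p) = I$, $U(p,q) = U(q,p)^*$ and
$$U(r,p) = U(r,q)U(q,p) \ \ \mbox{ whenever } q\in[p,r].$$
The next lemma is the standard positivity of Markov kernels on trees.

\begin{lemma}\label{l_markov}
If $U$ is a Markov family on $O$, then $\sum_{p,q}(U(q,p)x_p,x_q)\geq 0$ for every finitely supported family $(x_p)_{p\in O}$ in $H$.
\end{lemma}

\begin{proof}
We may assume that $O$ is finite, and use induction on its size. Let $p_0$ be a leaf of $O$ and $p_1$ its neighbour. Set $y_{p_1} = x_{p_1} + U(p_1,p_0)x_{p_0}$, and $y_p = x_p$ for $p\neq p_0,p_1$. The sum in question equals
$$\sum_{p,q\neq p_0}(U(q,p)y_p,y_q) + \|x_{p_0}\|^2 - \|U(p_1,p_0)x_{p_0}\|^2,$$
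which is non-negative by the inductive hypothesis.
\end{proof}

\begin{proposition}\label{p_crit}
Suppose that, for every $\eta>0$ and all finite sets $F\subseteq V$, $Y\subseteq\cl T$ and $\Phi\subseteq\Gamma$ with $e\in\Phi$, there is a Markov family $U$ on a set containing $\Phi Y$ with the following properties:

(a) $\|U(q,p)\xi_v - \xi_v\|\leq\eta$ whenever $v\in F$ and $p,q\in Y\cap T_v$;

(b) $|(U(gq,gp)\xi_{gv},\xi_{gu}) - (U(q,p)\xi_v,\xi_u)|\leq\eta$ whenever $g\in\Phi$, $u,v\in F$, $p\in Y\cap T_v$ and $q\in Y\cap T_u$.

\noindent Then $\nph$ has an invariant positive extension.
\end{proposition}

\begin{proof}
Let $\tilde V = \{(v,p) : v\in V,\ p\in T_v\}$. To each $(F,Y,\Phi,\eta)$, associate the kernel on $\tilde V$ given by
$$((u,q),(v,p))\longrightarrow (U(q,p)\xi_v,\xi_u),$$
with value $0$ where $U$ is undefined. It is positive by Lemma \ref{l_markov}, and bounded in modulus by $\|\xi_u\|\|\xi_v\|$. Let $\psi$ be a pointwise cluster point of these kernels as $F$, $Y$ and $\Phi$ increase and $\eta\to0$. Then $\psi$ is positive and, by (b), invariant.

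Suppose that $t\in T_u\cap T_v$, $p\in T_v$ and $q\in T_u$. The median $m$ of $p$, $q$ and $t$ lies in $[p,q]\cap T_u\cap T_v$, and
$$(U(q,p)\xi_v,\xi_u) = (U(m,p)\xi_v,U(m,q)\xi_u).$$
By (a), $\psi((u,q),(v,p)) = \nph(u,v)$. Taking $u=v$, we see that, in a Gram representation of $\psi$, the vector corresponding to $(v,p)$ does not depend on $p$. Hence $\psi$ descends to an invariant positive extension of $\nph$.
\end{proof}

\section{Damping operators}\label{s_damp}

In this section we associate a positive operator with an assignment of rates to the vertices, and show that the resulting evolutions are stable. For a bounded function $\rho:V\to[0,\infty)$, let
$$D(\rho) = \int_0^{\infty}P(\{v : \rho(v)\leq s\})^{\perp}\,ds.$$
The integrand vanishes for $s\geq\sup\rho$, so $0\leq D(\rho)\leq(\sup\rho)I$. Also $D(\lambda\rho) = \lambda D(\rho)$ for $\lambda>0$. We say that $A\subseteq V$ is \emph{initial for $\rho$ at level $c$}, where $c\geq0$, if $\rho\leq c$ on $A$ and $\rho\geq c$ on $V\setminus A$.

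\begin{lemma}\label{l_D}
Let $\rho,\sigma:V\to[0,\infty)$ be bounded.

(i) If $\rho\leq\lambda\sigma+\beta$, where $\lambda>0$ and $\beta\geq0$, then $D(\rho)\leq\lambda D(\sigma)+\beta I$. In particular, $\|D(\rho)-D(\sigma)\|\leq\sup|\rho-\sigma|$.

(ii) If $A$ is initial for $\rho$ at level $c$, then $P(A)$ commutes with $D(\rho)$,
$$D(\rho)P(A)\leq cP(A) \ \mbox{ and } \ D(\rho)P(A)^{\perp}\geq cP(A)^{\perp}.$$
In particular, $\|D(\rho)\xi_v\|\leq\rho(v)\|\xi_v\|$ for every $v\in V$.

(iii) If $A$ is a clique that is initial at level $c$ for both $\rho$ and $\sigma$, and $\rho=\sigma$ on $A$, then $W(A)D(\rho) = D'(\sigma)W(A)$ for any second model.
\end{lemma}

\begin{proof}
(i) We have $\{\sigma\leq s\}\subseteq\{\rho\leq\lambda s+\beta\}$, and therefore
$$D(\rho)\leq\beta I+\lambda\int_0^{\infty}P(\{\rho\leq\lambda s+\beta\})^{\perp}ds\leq\beta I+\lambda D(\sigma).$$

(ii) The set $\{\rho\leq s\}$ is contained in $A$ if $s<c$, and contains $A$ if $s\geq c$. This gives the commutation, the second inequality, and the formula
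\begin{equation}\label{eq_DA}
D(\rho)P(A) = \int_0^c\big(P(A)-P(\{v\in A:\rho(v)\leq s\})\big)\,ds,
\end{equation}
which implies the first inequality. For the last claim, take $c=\rho(v)$ and $A=\{\rho\leq c\}$.

(iii) follows from (\ref{eq_W}) and (\ref{eq_DA}).
\end{proof}

Let $D:[0,L]\to\cl B(H)$ be bounded, piecewise norm continuous and positive-valued. Its \emph{propagator} is the operator $U_D:x(0)\to x(L)$, where $x$ solves $\dot x=-Dx$. The adjoint of $U_D$ is the map $y(L)\to y(0)$, where $\dot y=Dy$. Differentiating $\|x\|^2$ and $\|y\|^2$, we see that $U_D$ is a contraction and that
\begin{equation}\label{eq_energy}
\int_0^L(Dx,x)\,dt\leq\tfrac12\|x(0)\|^2, \ \ \ \ \int_0^L(Dy,y)\,dt\leq\tfrac12\|y(L)\|^2.
\end{equation}
Duhamel's formula gives
\begin{equation}\label{eq_duh}
\|U_D\xi-\xi\|\leq\int_0^L\|D(t)\xi\|\,dt, \ \ \ \xi\in H.
\end{equation}

\begin{lemma}\label{l_stab}
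Let $D$ and $E$ be as above, $0\leq\theta\leq1$ and $\beta\geq0$. Suppose that
$$D(t)\leq(1+\theta)E(t)+\beta I \ \mbox{ and } \ E(t)\leq(1+\theta)D(t)+\beta I$$
for all $t$. Then $\|U_D-U_E\|\leq2\theta+3\beta L$.
\end{lemma}

\begin{proof}
Let $B=\theta D+\beta I$. The assumptions imply that $\pm(D-E)\leq2B$ and $B\leq2(\theta E+\beta I)$. Let $\dot x=-Dx$ and $\dot y=Ey$, with $\|x(0)\|=\|y(L)\|=1$. Then
$$((U_D-U_E)x(0),y(L)) = \int_0^L((E-D)x,y)\,dt.$$
The integrand is bounded in modulus by $(Bx,x)+(By,y)$. By (\ref{eq_energy}), the integral is at most $(\theta/2+\beta L)+(\theta+2\beta L)$ in modulus.
\end{proof}

For $\beta=0$, the bound does not involve $L$. Applied to piecewise constant functions, it is a bound for products $e^{-D_n}\cdots e^{-D_1}$ that is independent of $n$.

\section{Isometric actions}\label{s_iso}

This section is devoted to the first of the two main results.

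\begin{theorem}\label{th_iso}
Every tree system in which $\Gamma$ acts on $\cl T$ by isometries has the invariant extension property.
\end{theorem}

Fix $F$, $Y$, $\Phi$ and $\eta$ as in Proposition \ref{p_crit}; we may assume that $\Phi=\Phi^{-1}$ and $Y\neq\emptyset$. Let $X$ be the subtree spanned by $\Phi Y$, and set $X_g=X\cap g^{-1}X$ for $g\in\Phi$. Choose a finite median-closed set $O_0$, with $\Phi Y\subseteq O_0\subseteq X$, such that each non-empty $X_g$ is spanned by a subset of $O_0$. Define
$$O_{m+1}=\bigcup_{g\in\Phi}g(O_m\cap X_g), \ \ \ \ O=\bigcup_{m\geq0}O_m.$$
These sets increase, since $e\in\Phi$, and they are median-closed, since they lie between $O_0$ and $X$. For $t\in O$, let $|t|$ be the least $m$ with $t\in O_m$.

\begin{lemma}\label{l_growth}
The cardinality of $O_m$ is bounded by a polynomial in $m$.
\end{lemma}

\begin{proof}
Fix $o\in X$ and let $h(t)=d(o,t)$. Since $X$ is the union of the segments $[o,y]$, $y\in\Phi Y$, the fibres of $h$ in $X$ have bounded size. If $g\in\Phi$ and $t\in[o,y]$, then
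$$h(gt)=d(g^{-1}o,t)=d(g^{-1}o,o)+h(t)-2h(z),$$
where $z$ is the median of $o$, $g^{-1}o$ and $t$. The point $z$ is either $t$ or the median of $o$, $g^{-1}o$ and $y$. Thus $h(gt)=\pm h(t)+c$, where $c$ lies in a fixed finite subset of $\Lambda$. As $\Lambda$ is abelian, the size of $h(O_m)$ is polynomially bounded.
\end{proof}

We now describe the places at which the damping will act. Consider the segments $[t,t']\subseteq X$ with \emph{origin} $t\in O$ and $t'\neq t$. Two of them are equivalent if they have the same origin and share a further point. An equivalence class $a$ is called a \emph{site}, and we write $|a|=|t|$, where $t$ is its origin. A subtree \emph{contains} $a$ if it contains a representative of $a$. The number of sites with a given origin is at most the size of $\Phi Y$. By Lemma \ref{l_growth},
\begin{equation}\label{eq_sum}
\sum_a e^{-\delta|a|}<\infty \ \ \mbox{ for every }\delta>0.
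\end{equation}
For $p,q\in O$, the sites contained in $[p,q]$ are linearly ordered from $p$ to $q$ by their origins; of two sites with the same origin, the one pointing towards $p$ comes first.

Next we measure how complicated a vertex is, as seen from a site. Let $\cl P_0$ consist of the pairs $(v,Z)$, where $v\in F$, $Y\cap T_v\neq\emptyset$ and $Z$ is the subtree spanned by $Y\cap T_v$. Let
$$\cl P_{m+1}=\{(gv,g(Z\cap X_g)) : (v,Z)\in\cl P_m,\ g\in\Phi,\ Z\cap X_g\neq\emptyset\}.$$
The sets $\cl P_m$ increase. By induction, if $(v,Z)\in\cl P_m$ then $Z\subseteq T_v\cap X$ and $Z$ is spanned by a subset of $O_m$. For a site $a$ and $v\in V$, set
$$|v|_a=\min\{m : Z \mbox{ contains } a \mbox{ for some } (v,Z)\in\cl P_m\},$$
where $\min\emptyset=\infty$.

Let $g\in\Phi$. Since $g^{-1}\in\Phi$, the map $a\to ga$ is a bijection from the sites contained in $X_g$ onto those contained in $X_{g^{-1}}$. For such sites, the definitions give
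\begin{equation}\label{eq_slow}
|a|-1\leq|ga|\leq|a|+1 \ \mbox{ and } \ |v|_a-1\leq|gv|_{ga}\leq|v|_a+1, \ \ v\in V.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th_iso}]
Let $\delta,\epsilon>0$, with $e^{3\delta}\leq2$, and let $M\in\bb{N}$; they will be chosen at the end. For a site $a$, define
$$\rho_a(v)=\epsilon\exp\big(2\delta\min\{|v|_a,M\}-\delta|a|\big), \ \ \ v\in V.$$
By (\ref{eq_sum}), $\sum_a\|D(\rho_a)\|<\infty$. For $p,q\in O$, let
$$U(q,p)=\prod_{a\subseteq[p,q]}e^{-D(\rho_a)},$$
with later sites written further to the left. This is the norm limit of the finite subproducts, which exists because inserting the factor indexed by $a$ changes a subproduct by at most $\|D(\rho_a)\|$. Clearly, $U$ is a Markov family on $O$.

If $v\in F$ and $p,q\in Y\cap T_v$, then $|v|_a=0$ for all sites $a$ in $[p,q]$. By Lemma \ref{l_D} (ii) and (\ref{eq_duh}),
\begin{equation}\label{eq_isoa}
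\|U(q,p)\xi_v-\xi_v\|\leq\epsilon\|\xi_v\|\sum_a e^{-\delta|a|}.
\end{equation}

Now let $g\in\Phi$, $u,v\in F$, $p\in Y\cap T_v$ and $q\in Y\cap T_u$. Note that $[p,q]\subseteq X_g$. Consider the second model $\xi'_w=\xi_{gw}$, $w\in V$. For a site $a$ in $[p,q]$ we have $D(\rho_{ga})=D'(\sigma_a)$, where $\sigma_a(w)=\rho_{ga}(gw)$. By (\ref{eq_slow}),
$$e^{-3\delta}\rho_a\leq\sigma_a\leq e^{3\delta}\rho_a.$$
Let $U'=\prod_{a\subseteq[p,q]}e^{-D'(\rho_a)}$. Lemmas \ref{l_D} (i) and \ref{l_stab}, applied to finite subproducts, yield
\begin{equation}\label{eq_isostab}
\|U(gq,gp)-U'\|\leq2(e^{3\delta}-1).
\end{equation}

It remains to compare $U'$ with $U(q,p)$; these have the same rates but different models. Let $p=t_0,t_1,\dots,t_n=q$ be the points of $O_M\cap[p,q]$, in order. Write $U(q,p)=U_n\cdots U_1$ and $U'=U'_n\cdots U'_1$, where the $i$th factor collects the sites in the edge $[t_{i-1},t_i]$ of $O_M$.

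If $(w,Z)\in\cl P_{M-1}$ and $Z$ contains one site of this edge, then it contains the whole edge. Hence the set
$$A_i=\{w\in V : |w|_a<M\}$$
is the same for all sites $a$ of the edge, and $[t_{i-1},t_i]\subseteq T_w$ for $w\in A_i$. Thus $A_i$ is a clique, and it is initial for each of these $\rho_a$ at level $\epsilon e^{\delta(2M-|a|)}$. By Lemma \ref{l_D}, $P(A_i)$ commutes with every factor of $U_i$, and
\begin{equation}\label{eq_inter}
W(A_i)U_i=U'_iW(A_i).
\end{equation}
The first site of the edge has origin $t_{i-1}$, and so satisfies $|a|\leq M$. Lemma \ref{l_D} (ii) therefore gives
$$\|U_iP(A_i)^{\perp}\|\leq\tau, \ \ \mbox{ where } \tau=\exp(-\epsilon e^{\delta M}).$$
The same holds in the second model.

Define $x_0=\xi_v$ and $x_i=U_iP(A_i)x_{i-1}$, and define $x'_i$ in the same way in the second model. Then
$$\|U(q,p)\xi_v-x_n\|\leq n\tau\|\xi_v\| \ \mbox{ and } \ \|U'\xi'_v-x'_n\|\leq n\tau\|\xi_v\|.$$
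Let $C_i$ be the clique $\{w : t_i\in T_w\}$, so that $A_i\subseteq C_{i-1}\cap C_i$. We claim that $x'_i=W(C_i)x_i$. This holds for $i=0$, since $v\in C_0$. If it holds for $i-1$ then, by (\ref{eq_W}) and (\ref{eq_inter}),
$$x'_i=U'_iW(A_i)x_{i-1}=W(A_i)U_ix_{i-1}=W(C_i)P(A_i)U_ix_{i-1}=W(C_i)x_i.$$
Since $u\in C_n$, it follows that $(x'_n,\xi'_u)=(x_n,\xi_u)$. Together with (\ref{eq_isostab}), this shows that
\begin{equation}\label{eq_isob}
|(U(gq,gp)\xi_{gv},\xi_{gu})-(U(q,p)\xi_v,\xi_u)|\leq2\big(e^{3\delta}-1+\tau\,\#O_M\big)\|\xi_u\|\|\xi_v\|.
\end{equation}

Choose first $\delta$ so that the contribution of $e^{3\delta}-1$ to (\ref{eq_isob}) is at most $\eta/2$ for all $u,v\in F$. Then choose $\epsilon$ so that (\ref{eq_isoa}) is at most $\eta$ for all $v\in F$. By Lemma \ref{l_growth}, $\tau\,\#O_M\to0$ as $M\to\infty$, so (\ref{eq_isob}) is at most $\eta$ for large $M$. Proposition \ref{p_crit} completes the proof.
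\end{proof}

\begin{remark}\label{r_growth}
{\rm The action was assumed isometric only in order to obtain Lemma \ref{l_growth}. The conclusion holds for any tree system in which the sets $O_m$ always grow subexponentially. This concerns orbits inside the finite subtree $X$, and is compatible with exponential growth of $\Gamma$.}
\end{remark}

\section{Conformal actions}\label{s_conf}

In this section we treat actions for which the sets $O_m$ may grow exponentially. The tree $\cl T$ is now real, and $B(t,s)$ denotes the open ball of centre $t$ and radius $s$.

\begin{definition}\label{d_conf}
A homeomorphism $g$ of $\cl T$ is \emph{conformal} if there is a continuous function $g':\cl T\to(0,\infty)$ such that
$$\frac{d(gs,gt)}{d(s,t)}\longrightarrow g'(t_0)$$
whenever the distinct points $s$ and $t$ tend to a point $t_0\in\cl T$.
\end{definition}

The inverse of a conformal map is conformal, with $(g^{-1})'(gt)=1/g'(t)$. Homotheties are conformal, and so is every $C^1$ diffeomorphism of $\bb{R}$.

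\begin{theorem}\label{th_conf}
A tree system in which $\cl T$ is real, the subtrees $T_v$ are open, and $\Gamma$ acts by conformal homeomorphisms has the invariant extension property.
\end{theorem}

For $w\in V$ and $t\in\cl T$, let
$$d_w(t)=\min\{1,{\rm dist}(t,\cl T\setminus T_w)\}.$$
The function $d_w$ is $1$-Lipschitz, and is positive exactly on $T_w$. For $\epsilon,\delta\in(0,1)$ and $r>0$, define the rates
$$\rho_{t,r}(w)=\epsilon\max\{d_w(t),r\}^{-1-\delta}, \ \ \ w\in V.$$
By Lemma \ref{l_D} (i), $D(\rho_{t,r})$ is norm continuous in $(t,r)$. Segments are parametrised by arc length. We first show that, for small $r$, the evolution hardly depends on the cut-off $r$ or on the model.

\begin{lemma}\label{l_indep}
Let $R>0$ and let $r_1,r_2:[p,q]\to(0,R]$ be continuous. Let $U_1$ be the propagator of $D(\rho_{t,r_1(t)})$ from $p$ to $q$, and let $U_2$ be that of $D'(\rho_{t,r_2(t)})$ in a second model. If $d_v(p)>2R$ and $d_u(q)>2R$, then
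$$|(U_1\xi_v,\xi_u)-(U_2\xi'_v,\xi'_u)|\leq\frac{5R^{\delta}}{\epsilon}\|\xi_u\|\|\xi_v\|.$$
\end{lemma}

\begin{proof}
Write $D_t=D(\rho_{t,r_1(t)})$ and $D'_t=D'(\rho_{t,r_2(t)})$. For $s\geq0$, the set $A(t,s)=\{w : d_w(t)>s\}$ is a clique. If $s\geq R$, it is initial for both rates at level $\epsilon s^{-1-\delta}$, and the two rates agree on it. Let
$$G_t=\frac1R\int_R^{2R}P(A(t,s))\,ds, \ \ \ \ W_t=\frac1R\int_R^{2R}W(A(t,s))\,ds.$$
By Lemma \ref{l_D} (iii),
\begin{equation}\label{eq_WD}
W_tD_t=D'_tW_t.
\end{equation}
Let $Q_t=P(A(t,3R))^{\perp}$, $Q'_t=P'(A(t,3R))^{\perp}$ and $c=\epsilon(3R)^{-1-\delta}$. By Lemma \ref{l_D} (ii),
\begin{equation}\label{eq_DQ}
D_t\geq cQ_t \ \mbox{ and } \ D'_t\geq cQ'_t.
\end{equation}

Suppose that $h=d(t,t')\leq R$. For $s\geq R$ we have
$$A(t,s+h)\subseteq A(t',s)\subseteq A(t,s-h)\subseteq A(t,0).$$
Hence
$$G_{t'}-G_t\leq\frac1R\int_{R-h}^{R}P(A(t,s))\,ds-\frac1R\int_{2R-h}^{2R}P(A(t,s))\,ds\leq\frac hR I,$$
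and likewise $G_{t'}-G_t\geq-(h/R)I$. By (\ref{eq_W}), $W_{t'}-W_t=W(A(t,0))(G_{t'}-G_t)$. Moreover, if $w\in A(t,3R)$, then both $W_t$ and $W_{t'}$ map $\xi_w$ to $\xi'_w$, and their adjoints map $\xi'_w$ to $\xi_w$. Therefore
\begin{equation}\label{eq_Wlip}
W_{t'}-W_t=Q'_t(W_{t'}-W_t)Q_t \ \mbox{ and } \ \|W_{t'}-W_t\|\leq h/R.
\end{equation}

Let $x$ and $y$ solve $\dot x=-D_tx$ and $\dot y=D'_ty$, with $x(p)=\xi_v$ and $y(q)=\xi'_u$. The function $f(t)=(W_tx(t),y(t))$ is Lipschitz. By (\ref{eq_WD}), the contributions of $\dot x$ and $\dot y$ to its increment cancel to first order, so that
$$f(t')-f(t)=((W_{t'}-W_t)x(t),y(t))+o(h).$$
By (\ref{eq_Wlip}) and (\ref{eq_DQ}), for almost every $t$,
$$|\dot f(t)|\leq\frac1R\|Q_tx\|\|Q'_ty\|\leq\frac1{cR}(D_tx,x)^{1/2}(D'_ty,y)^{1/2}.$$
The Cauchy--Schwarz inequality and (\ref{eq_energy}) now give
$$|f(q)-f(p)|\leq\frac{\|\xi_u\|\|\xi_v\|}{2cR}\leq\frac{5R^{\delta}}{\epsilon}\|\xi_u\|\|\xi_v\|.$$
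Finally, $W_p\xi_v=\xi'_v$ and $W_q^*\xi'_u=\xi_u$. Thus $f(q)=(U_1\xi_v,\xi_u)$ and $f(p)=(U_2\xi'_v,\xi'_u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_conf}]
Let $U(q,p)$ be the propagator of $D(\rho_{t,r})$ along $[p,q]$, from $p$ to $q$. The operator $D(\rho_{t,r})$ is self-adjoint and depends only on the point $t$, and not on the segment, so $U$ is a Markov family on $\cl T$. We verify the conditions of Proposition \ref{p_crit} for a suitable choice of $\delta$, $\epsilon$ and $r$.

If $p,q\in T_v$, then $d_v$ has a positive minimum $\mu$ on $[p,q]$. By Lemma \ref{l_D} (ii) and (\ref{eq_duh}),
\begin{equation}\label{eq_confa}
\|U(q,p)\xi_v-\xi_v\|\leq\epsilon\mu^{-2}d(p,q)\|\xi_v\|.
\end{equation}

Fix $g\in\Gamma$, $u,v\in V$, $p\in T_v$ and $q\in T_u$, and let $\xi'_w=\xi_{gw}$. The map $g$ parametrises $[gp,gq]$ by $[p,q]$, with speed $g'$. Hence $U(gq,gp)$ is the propagator along $[p,q]$ of $D'(\sigma_t)$, where
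$$\sigma_t(w)=\epsilon\,g'(t)\max\{d_{gw}(gt),r\}^{-1-\delta}.$$
We compare $\sigma_t$ with $\tilde\rho_t=\rho_{t,r/g'(t)}$.

Let $\gamma>0$ satisfy $e^{3\gamma}\leq2$. Apply Definition \ref{d_conf} to $g$ and $g^{-1}$, and use the compactness of $[p,q]$. We obtain $s_0\in(0,1)$ such that, for all $t\in[p,q]$ and $0<s\leq s_0$, we have $e^{\gamma}g'(t)s<1$ and
$$B(gt,e^{-\gamma}g'(t)s)\subseteq gB(t,s)\subseteq B(gt,e^{\gamma}g'(t)s).$$
Since $T_{gw}=gT_w$, it follows that, for all $w\in V$ and $t\in[p,q]$,
\begin{align*}
e^{-\gamma}g'(t)d_w(t)&\leq d_{gw}(gt)\leq e^{\gamma}g'(t)d_w(t) &&\mbox{if } d_w(t)<s_0,\\
e^{-\gamma}g'(t)s_0&\leq d_{gw}(gt) &&\mbox{if } d_w(t)\geq s_0.
\end{align*}
Suppose that $\delta|\log g'|\leq\gamma$ on $[p,q]$. In the first case,
$$e^{-2\gamma}g'(t)^{-\delta}\leq\frac{\sigma_t(w)}{\tilde\rho_t(w)}\leq e^{2\gamma}g'(t)^{-\delta},$$
so the ratio lies between $e^{-3\gamma}$ and $e^{3\gamma}$. In the second case, $\sigma_t(w)$ and $\tilde\rho_t(w)$ are both at most $C\epsilon$, where $C$ depends only on $g$, $p$, $q$ and $\gamma$. In either case,
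$$\sigma_t\leq e^{3\gamma}\tilde\rho_t+C\epsilon \ \mbox{ and } \ \tilde\rho_t\leq e^{3\gamma}\sigma_t+C\epsilon.$$
Let $\tilde U$ be the propagator of $D'(\tilde\rho_t)$ along $[p,q]$. By Lemmas \ref{l_D} (i) and \ref{l_stab},
$$\|U(gq,gp)-\tilde U\|\leq2(e^{3\gamma}-1)+3C\epsilon\,d(p,q).$$
Set $R=r\max\{1,\max_{[p,q]}1/g'\}$. For small $r$, Lemma \ref{l_indep} applies to $U(q,p)$ and $\tilde U$, and we conclude that
\begin{equation}\label{eq_confb}
\begin{split}
&|(U(gq,gp)\xi_{gv},\xi_{gu})-(U(q,p)\xi_v,\xi_u)|\\
&\qquad\leq\Big(2(e^{3\gamma}-1)+3C\epsilon\,d(p,q)+\frac{5R^{\delta}}{\epsilon}\Big)\|\xi_u\|\|\xi_v\|.
\end{split}
\end{equation}

Conditions (a) and (b) involve only finitely many $g$, $u$, $v$, $p$ and $q$. Choosing $\gamma$, $\delta$, $\epsilon$ and $r$ sufficiently small, in this order, we can make (\ref{eq_confa}) and (\ref{eq_confb}) at most $\eta$ for all of them.
\end{proof}

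\section{Positive definite functions and applications}\label{s_app}

In this section we specialise the main theorems. Let $S=S^{-1}$ be a subset of a group $\Gamma$ that contains the identity. A function $f:S\to\cl B(K)$ is \emph{positive definite} if the matrix $(f(g^{-1}h))_{g,h\in A}$ is positive for every finite set $A\subseteq\Gamma$ with $A^{-1}A\subseteq S$.

\begin{theorem}\label{th_groups}
Let a group $\Gamma$ act on a tree $\cl T$, let $T$ be a subtree, and let
$$S=\{g\in\Gamma : gT\cap T\neq\emptyset\}.$$
Assume one of the following:

(i) \ the action is isometric;

(ii) $\cl T$ is real, $T$ is open and the action is conformal.

\noindent Then every positive definite function $f:S\to\cl B(K)$ extends to a positive definite function on $\Gamma$.
\end{theorem}

\begin{proof}
Take $V=\Gamma$, $T_g=gT$ and $\nph(g,h)=f(g^{-1}h)$. By Theorem \ref{th_iso} or Theorem \ref{th_conf}, $\nph$ has an invariant positive extension $\psi$. The function $g\to\psi(e,g)$ is the required extension of $f$.
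\end{proof}

\begin{corollary}\label{c_balls}
Let $\Gamma$ act by isometries on a $\Lambda$-tree, let $o$ be a point of the tree, and let $C\subseteq\Lambda$ be a convex set containing $0$. Then every operator-valued positive definite function on
$$S=\{g\in\Gamma : d(o,go)\in C\}$$
extends to a positive definite function on $\Gamma$.
\end{corollary}

\begin{proof}
By base change \cite[Chapter 2]{chis}, the action extends to an isometric action on a $\frac12\Lambda$-tree. In that tree, let $T=\{t : 2d(o,t)\in C\}$. If $g\in S$, then the midpoint of $[o,go]$ lies in $gT\cap T$. If $t\in gT\cap T$, then $d(o,go)\leq2\max\{d(o,t),d(go,t)\}$, so $g\in S$. Theorem \ref{th_groups} (i) now applies.
\end{proof}

For $\Lambda$ acting on itself, this is the theorem of Krein and Bakonyi \cite{krein, bak}; for a free group acting on its Cayley tree, it is the extension theorem of \cite{bt_free}. For another example, let $k$ be any field with a non-Archimedean absolute value. Then $SL_2(k)$ acts isometrically on a real tree, with $d(o,go)=2\log\max_{i,j}|g_{i,j}|$ \cite{ms}. Hence positive definite functions extend from each of the sets
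$$\{g\in SL_2(k) : \max_{i,j}|g_{i,j}|\leq c\}, \ \ \ c\geq1,$$
whether or not the value group is discrete.

\begin{corollary}\label{c_diff}
Let $\Gamma$ be any group acting on $\bb{R}$ by $C^1$ diffeomorphisms and let $J$ be a non-empty open interval. Then every operator-valued positive definite function on $\{g\in\Gamma : gJ\cap J\neq\emptyset\}$ extends to a positive definite function on $\Gamma$.
\end{corollary}

This is a special case of Theorem \ref{th_groups} (ii). If the action commutes with the unit translation and $J=(0,1)$, the set in question is the interval $\{g : |g(0)|<1\}$. Thus Krein's theorem holds for the group of all lifts of orientation preserving $C^1$ diffeomorphisms of the circle, regarded as a discrete group. It holds also for all its subgroups, among them the universal cover of $SL_2(\bb{R})$ and the braid group on three strands.

\medskip

Continuity of the data is inherited by the extensions. In particular, the main theorems produce covariant positive extensions in the sense of Schur multipliers.

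\begin{proposition}\label{p_cont}
Suppose that $V$ is a topological space, $\kappa$ is a neighbourhood of the diagonal, and $\nph:\kappa\to\cl B(K)$ is continuous in the weak operator topology. Then so is every positive extension $\psi$ of $\nph$. If, in addition, $V$ is a Polish space with a $\sigma$-finite Borel measure, $K$ is separable and $\nph$ is bounded, then $\psi$ is a positive Schur multiplier in the sense of \cite{lt}.
\end{proposition}

\begin{proof}
Write $\psi(u,v)=L_u^*L_v$, where the ranges of the operators $L_v$ are total in a Hilbert space $H$. For $\zeta\in K$ and $u$ near $v$,
$$\|L_u\zeta-L_v\zeta\|^2=((\nph(u,u)+\nph(v,v)-\nph(u,v)-\nph(v,u))\zeta,\zeta).$$
So $v\to L_v\zeta$ is norm continuous, which proves the first claim. Under the additional assumptions, $H$ is separable and embeds in $\ell^2\otimes K$. Writing $L_v$ as a column $(A_i(v)^*)_{i\in\bb{N}}$, we have $\psi(u,v)=\sum_iA_i(u)A_i(v)^*$, with the functions $A_i$ weakly continuous and $\psi$ bounded on the diagonal. By \cite[Theorem 6.6]{lt}, $\psi$ is a positive Schur multiplier.
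\end{proof}

By the duality between extensions and sums of squares that goes back to Rudin \cite{rudin} (see also \cite{kltv}), we obtain a Fej\'er--Riesz theorem. For balls in free groups, compare \cite{mcc, bt_free}.

\begin{theorem}\label{th_fr}
Let $\Gamma$ and $S$ be as in Theorem \ref{th_groups}, and let $b\in M_n\otimes\bb{C}\Gamma$ be self-adjoint and supported in $S$. The following are equivalent:

(i) \ $b$ is positive in $M_n\otimes C^*(\Gamma)$;

(ii) for every $\epsilon>0$, the element $b+\epsilon1$ is a finite sum of elements $h^*h$, where each $h\in M_n\otimes\bb{C}\Gamma$ is supported in a set $A$ with $A^{-1}A\subseteq S$.
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i) is clear.

(i)$\Rightarrow$(ii) Let $\Sigma$ be the cone of the sums described in (ii), inside the real space of self-adjoint elements supported in $S$. For $c\in M_n$ and $s\in S$, expanding $(1+c\otimes s)^*(1+c\otimes s)$ shows that
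$$(1+\|c\|^2)1+c\otimes s+(c\otimes s)^*\in\Sigma.$$
Thus $1$ is an order unit for $\Sigma$. If $b+\epsilon1\notin\Sigma$, there is a linear functional $\omega$, non-negative on $\Sigma$, with $\omega(1)=1$ and $\omega(b)\leq-\epsilon$. Extend $\omega$ complex linearly and let
$$f(s)=(\omega(E_{i,j}\otimes s))_{i,j}, \ \ \ s\in S.$$
Testing $\omega$ on $h^*h$, where $h$ has a single non-zero row, shows that $f$ is positive definite on $S$. By Theorem \ref{th_groups}, $f(s)=L^*\pi(s)L$ for some unitary representation $\pi$ of $\Gamma$ and some operator $L$ defined on $\bb{C}^n$. With $\zeta=(Le_j)_{j=1}^n$, we obtain
$$\omega(b)=(({\rm id}\otimes\pi)(b)\zeta,\zeta)\geq0,$$
a contradiction.
\end{proof}

We end with an equivariant form of Arveson's distance formula \cite{arv}. The group is allowed to move the nests.

\begin{theorem}\label{th_dist}
Let $\Gamma$ act on $\bb{R}$ by increasing $C^1$ diffeomorphisms. For $i=1,2$, let $\pi_i$ be a unitary representation of $\Gamma$ on $H_i$, and let $(E_i(t))_{t\in\bb{R}}$ be an increasing family of projections with $\pi_i(g)E_i(t)\pi_i(g)^*=E_i(gt)$. Suppose that $Z:H_1\to H_2$ is bounded and that
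$$E_2(t)^{\perp}\big(\pi_2(g)Z\pi_1(g)^*-Z\big)E_1(s)=0, \ \ \ g\in\Gamma,\ s<t.$$
Then there is an operator $Z_0$ intertwining $\pi_1$ and $\pi_2$ such that $E_2(t)^{\perp}(Z-Z_0)E_1(s)=0$ for all $s<t$, and
$$\|Z_0\|=\sup_{s<t}\|E_2(t)^{\perp}ZE_1(s)\|.$$
\end{theorem}

\begin{proof}
We may assume that the supremum is $1$. Let $V$ consist of the triples $(1,s,x)$ with $x\in E_1(s)H_1$, to which we assign the interval $(s,\infty)$, and the triples $(2,t,y)$ with $y\in E_2(t)^{\perp}H_2$, to which we assign $(-\infty,t)$. The group acts by $g(i,t,x)=(i,gt,\pi_i(g)x)$.

On pairs of vertices of the same type, let $\nph$ be the Gram kernel of the corresponding vectors. For $s<t$, let $\nph((2,t,y),(1,s,x))=(Zx,y)$, and extend $\nph$ to be hermitian. By assumption, $\nph$ is invariant. For every finite clique there are $s<t$ such that its vectors lie in $E_1(s)H_1$ and $E_2(t)^{\perp}H_2$. Since $\|E_2(t)^{\perp}ZE_1(s)\|\leq1$, the function $\nph$ is partially positive.

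By Theorem \ref{th_conf}, $\nph$ has an invariant positive extension. Its Gram vectors define isometries $L_1$ and $L_2$ from the closures of $\bigcup_sE_1(s)H_1$ and $\bigcup_tE_2(t)^{\perp}H_2$ into a common Hilbert space. These two subspaces are $\Gamma$-invariant; extend $L_1$ and $L_2$ by zero on their orthogonal complements. Then $Z_0=L_2^*L_1$ is a contractive intertwiner with the prescribed corners, and these corners force $\|Z_0\|\geq1$.
\end{proof}

\noindent {\bf Remark. }
The only properties of the action that we used are subexponential growth in Section \ref{s_iso} and small distortion at small scales in Section \ref{s_conf}. We do not know whether every tree system has the invariant extension property, even when $\cl T=\bb{R}$ and the subtrees are open intervals.

\end{document}
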